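\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak g}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Abstract isomorphisms in types $F_4$ and $E_6$]
{Abstract isomorphisms of groups of types $F_4$ and $E_6$
attached to Albert algebras}
\author{Claude}
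\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every abstract isomorphism between the groups of rational
points of two simple algebraic groups of type $F_4$, over infinite fields
of characteristic different from $2$ and $3$, is standard. No isotropy or
splitting hypothesis is made. Thus an Albert algebra is determined, as a
ring, by its abstract automorphism group. The new case is that of Albert
division algebras, whose automorphism groups contain no involutions and no
nontrivial unipotent elements. We obtain the same conclusion for the
anisotropic adjoint groups of types ${}^1E_6$ and ${}^2E_6$ constructed
from a division algebra. A comparison of fibre dimensions recovers the
incidence relation between subalgebras. A first-order deformation of this
geometry gives semilinear maps, and an invariant tensor shows that they can
be made multiplicative.
\end{abstract}

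\maketitle

\section{Introduction}

Let $G$ and $G'$ be adjoint absolutely simple groups over infinite fields
$k$ and $k'$. An isomorphism of abstract groups $G(k)\to G'(k')$ is
\emph{standard} if it is induced by a field isomorphism $\sigma:k\to k'$
and an isomorphism of algebraic groups $G\otimes_{k,\sigma}k'\to G'$.
Extending Steinberg's work on split groups \cite{Steinberg}, Borel and Tits
proved that all isomorphisms are standard when $G$ is isotropic and the
characteristic is different from $2$ and $3$
\cite[Theorem~A and 8.11]{BT73}. For isotropic groups over rings see
\cite{Rapinchuk,Gvozdevsky,BM}.

Whether isotropy can be dropped is an old problem; see \cite{JWW} for the
surrounding questions and \cite{Chatterjee} for a later account.
Weisfeiler \cite{Weisfeiler} treated groups split by a quadratic
extension, where subgroups of type $A_1$ can take the place of root
subgroups. In type $F_4$, the groups outside his class are the automorphism
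groups of Albert division algebras. These remain anisotropic over every
extension of degree prime to $3$, and they have no subgroups of type $A_1$,
no rational involutions, and no nontrivial rational unipotent elements.
They occur over $\mathbb Q(t)$ and $\mathbb C(t_1,t_2,t_3)$, but over no
local or global field. Here we treat these groups, and so solve the
isomorphism problem for type $F_4$ in characteristic different from $2$
and~$3$.

\medskip
\noindent\textbf{The groups and the main results.}
Throughout, $k$ and $k'$ are infinite fields of characteristic different
from $2$ and $3$. An Albert algebra is a central simple exceptional Jordan
algebra. The groups of type $F_4$ over $k$ are the groups
$\mathbf{Aut}(J)$ of Albert $k$-algebras, and their $k$-isomorphisms come
from isomorphisms of algebras \cite[\S26]{KMRT}. For Albert algebras $J$
over $k$ and $J'$ over $k'$, write
\[
 G=\mathbf{Aut}(J),\quad \Gamma=G(k),\qquad
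 G'=\mathbf{Aut}(J'),\quad \Gamma'=G'(k').
\]
A ring isomorphism $J\to J'$ maps the centre $k$ onto $k'$, so it is
semilinear.

\begin{theoremA}
For every isomorphism of abstract groups $\varphi:\Gamma\to\Gamma'$ there
is a unique ring isomorphism $f:J\to J'$ such that
\[
 \varphi(g)=fgf^{-1}\qquad(g\in\Gamma).
\]
In particular, $\varphi$ is standard, and $\Aut\Gamma$ is the group of ring
automorphisms of $J$.
\end{theoremA}

The group of similarities of the norm of $J$, taken modulo scalars, is an
adjoint group $E(J)$ of type ${}^1E_6$. Taking the inverse of the adjoint
operator for the trace form defines an involution $\theta$ of $E(J)$ with
fixed group $G$. Twisting through $\theta$ by a quadratic \'etale
$k$-algebra $K$ gives an adjoint group $E(J,K)$. It is of type ${}^2E_6$
when $K$ is a field.

\begin{theoremB}
Let $J$ be an Albert division algebra, let $E=E(J,K)$, and let $E'$ be any
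adjoint group of type $E_6$ over $k'$. Every isomorphism of abstract groups
$E(k)\to E'(k')$ is standard.
\end{theoremB}

If $J$ is reduced, that is, not a division algebra, then $E(J)$ is
isotropic. Theorem~B and \cite{BT73} together therefore cover all the
groups $E(J)$. We do not consider characteristics $2$ and $3$, or targets
of a different Killing--Cartan type.

\medskip
\noindent\textbf{Outline of the proof.}
Let $J$ and $J'$ be division algebras. We call their subalgebras of
dimension three \emph{points}, and those of dimension nine \emph{lines}.

\step{1. Recognize points and lines.}
The subgroups fixing lines are double centralizers. The subgroup fixing a
point is not a centralizer, and a priori its image could be Zariski dense.
We exclude this by finding a factorization problem which has infinitely
many rational solutions inside that subgroup, but only finitely many
solutions for a general element of $G'$.

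\step{2. Deform the geometry.}
For $x\in J\setminus k$, let $F(x)$ be the point of $J'$ corresponding to
$k[x]$. The points $F(z+x)$, $F(z+y)$, $F(x-y)$ are collinear for all $z$.
The Zariski closure of this family of configurations has a nonzero tangent
vector, and the tangent vector satisfies linear equations.

\step{3. Recover the algebra.}
On each line, the solutions of these equations give a semilinear map, which
is unique up to a scalar. Uniqueness gives descent to $k'$. The transported
product is an invariant tensor, and rescaling makes it the product of $J'$.
Descent by uniqueness and correction of a transported product through
invariant tensors are applied to the Chevalley bracket by Bunina and
Makadiya in \cite[Section~5]{BM}. Finally, the tangent vectors of Step~2
show that the maps on different lines agree.

\smallskip
The general device of taking Zariski closures of abstractly defined sets is
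well established in this subject; compare the algebraic rings of Kassabov,
Sapir, and Rapinchuk surveyed in \cite{Rapinchuk}. Sections~2 and~3 carry
out Step~1, and Section~4 carries out Step~2. Section~5 treats one line.
Section~6 glues the lines, adds the reduced case, and deduces Theorem~B.

\subsection{Subalgebras and the split model}\label{subsec:model}

We collect standard facts from \cite[Chapter~IX]{Jacobson},
\cite[\S\S37--40]{KMRT}, and \cite{Petersson}.

Subalgebras contain $1$. We write $N$, $T$, and $x^\#$ for the norm, trace,
and adjoint, and put
\[
 T(x,y)=T(xy),\qquad x\times y=(x+y)^\#-x^\#-y^\#.
\]
Orthogonality refers to $T(x,y)$, and $C_0$ is the trace-zero part of a
subalgebra $C$. The topology is the Zariski topology, and closures carry
the reduced structure. We often use the density of the rational points of a
connected reductive group over an infinite field \cite[18.3]{Borel}.

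Let $J$ be a division algebra. A subalgebra other than $k$ and $J$ is
either a cubic field or a central simple Jordan algebra of degree three and
dimension nine. Two elements never generate $J$. Thus two distinct points
generate a line, two distinct lines share at most one point, and every
point lies on infinitely many lines.

Let $X$ be a point on a line $B$. Over a separable closure $k_s$, we can
identify $J$ with $M_3\oplus M_3\oplus M_3$, where $1=(I,0,0)$ and
\begin{equation}\label{eq:tits}
\begin{aligned}
 N(w)&=\det w_0+\det w_1+\det w_2-\tr(w_0w_1w_2),\\
 w^\#&=(w_0^\#-w_1w_2,\ w_2^\#-w_0w_1,\ w_1^\#-w_2w_0).
\end{aligned}
\end{equation}
We can arrange that $B$ is the first summand and $X$ is its diagonal. Over
an algebraic closure $\bar k$, every isomorphism between two subalgebras of
the form $M_3^+$ extends to an automorphism of $J$.

The group $\SL_3\times\SL_3$ acts on $J$ by
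\[
 (p,q)w=(pw_0p^{-1},\ pw_1q^{-1},\ qw_2p^{-1}).
\]
The subgroups $G^B=\{(p,1)\}$ and $G_B=\{(1,q)\}$ of $G$ are defined over
$k$. Their fixed algebras are $k$ and $B$, and $G_B$ is the pointwise
stabilizer of $B$. They have the same centre, whose centralizer in $G$ is
$G^BG_B$. Hence each of them is the centralizer of the other. If $V$ and
$W$ are their natural modules, then over $k_s$
\begin{equation}\label{eq:lie}
 \g=\Der J=\slie(V)\oplus\slie(W)\oplus
 (S^2V\otimes W)\oplus(S^2V^*\otimes W^*).
\end{equation}
The annihilator of $B$ is $\slie(W)$. The Killing form $\kappa$ is
nondegenerate. It pairs each of the first two summands with itself and the
last two with each other.

The pointwise stabilizer $G_X$ of $X$ is a connected group of type $D_4$.
Its fixed algebra is $X$. Over $k_s$, the space $X^\perp$ is the sum of
three Peirce spaces, which are irreducible $G_X$-modules of dimension
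eight. So $G_X$ does not stabilize $B$. The group $G^B\cap G_X$ is a
maximal torus of $G^B$. We write $\Gamma_X$, $\Gamma_B$, $\Gamma^B$ for the
groups of $k$-points, and use the same notation in $\Gamma'$.

\section{Preparations on algebraic subgroups}

We list the connected subgroups of $G$ and characterize the groups
$\Gamma_B$ and $\Gamma^B$ abstractly. From here to the end of
Subsection~\ref{subsec:glue}, both $J$ and $J'$ are division algebras, and
$\varphi:\Gamma\to\Gamma'$ is an isomorphism.

Let $k_3\subseteq\bar k$ be the fixed field of a Sylow pro-$3$ subgroup of
$\Aut(\bar k/k)$. It is perfect, and it is a union of extensions of $k$ of
degree prime to $3$. An Albert algebra is a division algebra exactly when
its Serre--Rost invariant in $H^3(k,\mathbb Z/3)$ is nonzero
\cite[\S40]{KMRT}. Hence $J\otimes k_3$ is a division algebra. A vector of
nonzero weight for a split torus of norm isometries has norm zero, so $G$
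and $E(J)$ are anisotropic over $k_3$. In particular, they have no
nontrivial unipotent $k_3$-points \cite[\S8]{BT65}.

The following list is known; compare \cite{GG}.

\begin{lemma}[Connected subgroups]\label{lem:subgroups}
Let $H\ne G$ be a smooth connected $k$-subgroup of $G$. Then $H$ is
reductive. Either its derived group is trivial or of type $A_2$, or
$H=G^BG_B$ for a line $B$, or $H=G_X$ for a point $X$.
\end{lemma}

\begin{proof}
The unipotent radical of $H$ is defined and split over $k_3$, so it is
trivial. All finite extensions of $k_3$ have $3$-power degree. Over such an
extension, every group of type $A_1$, $A_3$, $A_4$, $B_n$, $C_n$, or $G_2$
is split. Since $H$ is anisotropic over $k_3$ and has rank at most four,
its derived group is trivial or of type $A_2$, $A_2\times A_2$, or $D_4$.

In the last two cases $H$ has maximal rank. As the characteristic is not
$2$, its roots form a closed subsystem of $F_4$. Closed subsystems of
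either type are unique up to the Weyl group, so over $\bar k$ the group $H$
is conjugate to the corresponding group of Subsection~\ref{subsec:model}.
In type $D_4$, the fixed algebra of $H$ is a point $X$, and $H=G_X$. In
type $A_2\times A_2$, the fixed algebras of the factors have different
dimensions, so both factors are defined over $k$. One of them fixes a line
$B$, and $H=G^BG_B$.
\end{proof}

\begin{lemma}[Double centralizers]\label{lem:centralizers}
The groups $\Gamma_B$ and $\Gamma^B$ are exactly the subgroups
$\Delta\leq\Gamma$ such that $\Delta=C_\Gamma(C_\Gamma(\Delta))$ and
neither $\Delta$ nor $C_\Gamma(\Delta)$ is virtually abelian.
\end{lemma}

\begin{proof}
By density, $\Gamma_B$ and $\Gamma^B$ are the centralizers of each other
and are not virtually abelian. Conversely, let $\Delta$ have the stated
properties. The identity components of the closures of $\Delta$ and
$C_\Gamma(\Delta)$ are nonabelian reductive groups which commute. By
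Lemma~\ref{lem:subgroups}, their derived groups are $G_B$ and $G^B$, in
some order, for a line $B$. In the displayed order we get
$\Delta\subseteq\Gamma_B$ and $C_\Gamma(\Delta)\subseteq\Gamma^B$. The
second inclusion gives $\Delta\supseteq\Gamma_B$. The other order is
symmetric.
\end{proof}

\section{Recognition of points and lines}

Lemma~\ref{lem:centralizers} does not distinguish $\Gamma_B$ from
$\Gamma^B$, and it does not say when two lines meet. We settle both
questions by proving that $\varphi(\Gamma_X)$ is not dense in $G'$.

\subsection{An infinite family of rational solutions}

\begin{lemma}\label{lem:infinite}
Let $X$ be a point on a line $B$. There is a nonempty open subset
$\Omega\subseteq G_X\times G_B$ with the following property. If
$(h,b)\in\Omega(k)$ and $a=hbh^{-1}$, then for infinitely many
$c\in\Gamma_B$ the element $ac$ fixes some line pointwise.
\end{lemma}

\begin{proof}
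\step{1. Solve a system of quadrics.}
For $(h,b)\in G_X\times G_B$, put
\[
 a=hbh^{-1},\qquad U=(1-a)B,\qquad \Lambda=hB\cap X^\perp.
\]
Then $\dim\Lambda=6$. Since $a$ fixes $hB\supset X$ pointwise, we have
$\dim U\leq6$ and $hB\perp U$. Let $\mathcal P$ be the variety of triples
$(h,b,v)$, with $v\in U^\perp$, for which
\begin{equation}\label{eq:pairing}
 (e,u)\longmapsto T(e\times v,u)\qquad(e\in\Lambda,\ u\in U)
\end{equation}
is a perfect pairing. This condition forces $\dim U=6$. Thus $\mathcal P$
is open in a vector bundle of rank $21$ over an open subset of
$G_X\times G_B$, and it is irreducible if it is nonempty.

On $\mathcal P$ there is a unique $e\in\Lambda$ with
$T(e\times v,u)=-T(v^\#,u)$ for all $u\in U$. Put $w=v+e$. This defines a
$k$-morphism $\mathcal P\to J$. Since $e,e^\#\in hB$, both $w$ and
$w^\#=v^\#+e\times v+e^\#$ are orthogonal to $U$.

Put $\widetilde w=a^{-1}w$. The orthogonality says that $w,\widetilde w$
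have the same projection to $B$, and so do $w^\#,\widetilde w^\#$. Also
$N(\widetilde w)=N(w)$. By \eqref{eq:tits},
\begin{equation}\label{eq:invariants}
\begin{gathered}
 \widetilde w_0=w_0,\qquad \widetilde w_1\widetilde w_2=w_1w_2,\\
 \det\widetilde w_1+\det\widetilde w_2=\det w_1+\det w_2.
\end{gathered}
\end{equation}
The two pairs of determinants have the same sum and product. Hence
\begin{equation}\label{eq:sign}
 (\det\widetilde w_1-\det w_1)(\det\widetilde w_1-\det w_2)=0
 \quad\text{on }\mathcal P.
\end{equation}

\step{2. Determine which factor vanishes.}
We exhibit one $\bar k$-point of $\mathcal P$. Let $P$ be the matrix of a
$3$-cycle, and put
\[
 C=\{(d_0,\ d_1P,\ P^{-1}d_2)\mid d_0,d_1,d_2\text{ diagonal}\}.
\]
By \eqref{eq:tits}, this is a subalgebra. Send its general element to the
matrix with diagonal $d_0$ whose entries in positions $(i+1,i+2)$ and
$(i+2,i+1)$ are the $i$th entries of $d_1$ and $d_2$, with indices modulo
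$3$. This bijection $C\to B$ preserves $1$ and $N$, so it is an
isomorphism, and it is the identity on $X$. Therefore $C=hB$ for some
$h\in G_X(\bar k)$.

Let $p\in\SL_3$ be diagonal with distinct entries. The element
$a=(p,P^{-1}pP)$ fixes $C$ pointwise, so $b=h^{-1}ah$ lies in $G_B$. Here
$U$ consists of the matrices in $B$ with zero diagonal. Take $v=(0,I,d)$,
where $d$ is diagonal and $\det d\ne0,1$. Both $v$ and $v^\#=(-d,d^\#,I)$
are orthogonal to $U$. For $e=(0,d_1P,P^{-1}d_2)\in\Lambda$, the
$B$-component of $e\times v$ is
\[
 -d_1Pd-P^{-1}d_2.
\]
This is a bijection $\Lambda\to U$, so \eqref{eq:pairing} is perfect. Thus
$(h,b,v)\in\mathcal P$ and $w=v$. At this point
$\det\widetilde w_1=1\ne\det w_2$. By irreducibility and \eqref{eq:sign},
\[
 \det\widetilde w_1=\det w_1\quad\text{on all of }\mathcal P.
\]

\step{3. Produce rational elements.}
The subset $\mathcal P^\circ$ where $\det(w_1w_2)\ne0$ is open, defined
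over $k$, and nonempty by Step~2. Let $\Omega$ be its image in
$G_X\times G_B$, which is open. Fix $(h,b)\in\Omega(k)$. The vectors
$v\in J$ with $(h,b,v)\in\mathcal P^\circ$ are dense in $U^\perp$.

For such a $v$, put $q=\widetilde w_1^{-1}w_1\in\SL_3(k_s)$. By
\eqref{eq:invariants}, $c=(1,q)$ sends $w$ to $\widetilde w$. It is the
only element of $G_B(k_s)$ doing so, and therefore $c\in\Gamma_B$. The
element $ac$ fixes $X$ and $w\notin X$, so it fixes the line they generate.
Moreover $ac\ne1$, because $U\ne0$. Thus this line is the whole fixed
algebra $J^{ac}$, and $v\in J^{ac}+\Lambda$. Finitely many subspaces of
dimension at most $15$ cannot contain a dense subset of the
$21$-dimensional space $U^\perp$. So infinitely many $c$ occur.
\end{proof}

\subsection{A dominant product map}

\begin{lemma}\label{lem:dominant}
Let $A$ be $G_B$ or $G^B$. The morphism
\[
 m:G\times A\times A\longrightarrow G,\qquad m(h,b,c)=hbh^{-1}c,
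\]
is dominant.
\end{lemma}

\begin{proof}
Work over $\bar k$. We first find $u\in G$ such that $\kappa$ pairs
$\Ad(u)\slie(W)$ perfectly with $\slie(V)$.

View $S^2V$ and $S^2V^*$ as symmetric matrices, paired by the trace. For
$\{i,j,l\}=\{1,2,3\}$, put $S_i=E_{jl}+E_{lj}$, where the $E_{jl}$ are
matrix units. Then
\[
 S_iS_j=E_{ji}\quad(i\ne j),\qquad S_i^2=I-E_{ii}.
\]
For dual bases $\epsilon_i,\epsilon_i^*$ of $W,W^*$, use \eqref{eq:lie} to
define
\[
 n_+=\sum_iS_i\otimes\epsilon_i,\qquad
 n_-=\sum_iS_i\otimes\epsilon_i^*,\qquad n=n_++n_-.
\]
The map $1+tn+\frac12t^2n^2$ is an automorphism of $J$ over
$\bar k[t]/(t^3)$. By smoothness it lifts to $u\in G(\bar k[[t]])$. For
$\xi\in\slie(V)$ and $\eta\in\slie(W)$ we have $[\xi,\eta]=0$ and
$\kappa(\xi,\eta)=0$. Invariance of $\kappa$ then gives
\[
 \kappa(\Ad(u)\eta,\xi)\equiv
 t^2\kappa([\xi,[\eta,n_+]],n_-)\pmod{t^3}.
\]
Up to a nonzero constant, the coefficient of $t^2$ is
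\[
 \sum_{i,j}\eta_{ji}\tr(\xi S_iS_j)=\tr(\xi\widehat\eta),
\]
where $\widehat\eta$ is $\eta$ with the sign of its diagonal reversed. This
is a perfect pairing of trace-zero matrices. Hence the determinant of
$(\xi,\eta)\mapsto\kappa(\Ad(u)\eta,\xi)$ is a nonzero regular function of
$u\in G$, as required.

Let $\mathfrak c$ be the Lie algebra of the centralizer of $A$. For either
choice of $A$, we now have $h\in G$ such that $\Lie A$ is perfectly paired
with $\Ad(h)\mathfrak c$. Choose $b\in A$ with no nonzero fixed vector in
the last two summands of \eqref{eq:lie}, and put $a=hbh^{-1}$. After
translation to the identity, the image of $dm$ at $(h,b,1)$ is
\[
 (\Ad(a^{-1})-1)\g+\Ad(h)\Lie A+\Lie A
 \ \supseteq\ (\Ad(h)\mathfrak c)^\perp+\Lie A=\g.\qedhere
\]
\end{proof}

\subsection{The incidence relation}

\begin{proposition}[Points and lines]\label{prop:incidence}
There are bijections $X\mapsto X'$ and $B\mapsto B'$ from the points and
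lines of $J$ to those of $J'$, preserving inclusion in both directions,
such that
\[
 \varphi(\Gamma_B)=\Gamma'_{B'},\qquad \varphi(\Gamma^B)=\Gamma'^{B'},
\]
and $(gX)'=\varphi(g)X'$, $(gB)'=\varphi(g)B'$ for $g\in\Gamma$. If
$X\subset B$, then $\varphi(\Gamma^B\cap\Gamma_X)$ fixes $X'$ pointwise.
\end{proposition}

\begin{proof}
For a line $B$, let $A_B$ be the closure of $\varphi(\Gamma_B)$. By
Lemma~\ref{lem:centralizers}, it is one of the two groups attached to a
line of $J'$, and $\varphi(\Gamma_B)=A_B(k')$.

\step{1. The image of $\Gamma_X$ is not dense.}
Suppose that it is dense. Fix $B\supset X$ and put $A=A_B$. Let
$Z\subset G'$ be the closure of the union of all geometric conjugates of
the two groups attached to a line. Then $Z$ contains $\varphi(\Gamma_C)$
for every line $C$ of $J$, and
\[
 \dim Z\leq(52-16)+8=44.
\]
The source of the map $Z\times A\to G'$, $(z,c)\mapsto zc^{-1}$, has
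dimension at most $52$. So there is a nonempty open $O\subseteq G'$ such
that
\begin{equation}\label{eq:finite}
 \{c\in A\mid gc\in Z\}\ \text{is finite for every }g\in O.
\end{equation}

The group $\Gamma_X\times\Gamma_B\times\Gamma_B$ is dense in
$G_X\times G_B\times G_B$. Its translates of the open set
$\Omega\times G_B$ therefore cover this algebraic group, and finitely many
of them suffice. Thus finitely many translates of
$\Omega(k)\times\Gamma_B$ cover $\Gamma_X\times\Gamma_B\times\Gamma_B$. The
image of the latter group under $\varphi$ is dense in the irreducible
variety $G'\times A\times A$. Hence so is the image of
$\Omega(k)\times\Gamma_B$.

By Lemma~\ref{lem:dominant} for $G'$, there are $(h,b)\in\Omega(k)$ and
$c_0\in\Gamma_B$ with $\varphi(ac_0)\in O$, where $a=hbh^{-1}$.
Lemma~\ref{lem:infinite} gives infinitely many $c\in\Gamma_B$ with
\[
 \varphi(ac_0)\,\varphi(c_0^{-1}c)=\varphi(ac)\in Z.
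\]
This contradicts \eqref{eq:finite}.

\step{2. Identify the closure.}
Let $H$ be the identity component of the closure of $\varphi(\Gamma_X)$.
It contains the infinitely many groups $A_B$ with $B\supset X$. Each has
infinite centralizer in $H$, because $\Gamma^B\cap\Gamma_X$ is infinite. A
reductive group with derived group of type $A_2$ has only one subgroup of
type $A_2$. In a group of type $A_2\times A_2$, a subgroup of type $A_2$
other than the two factors projects onto both adjoint factors, and so has
finite centralizer. Lemma~\ref{lem:subgroups} now gives $H=G'_{X'}$ for a
point $X'$ of $J'$.

For $B\supset X$, the group $A_B$ fixes $X'$. Hence $A_B=G'_{B'}$ for a
line $B'\supset X'$. The same argument applies to $\varphi^{-1}$. Since a
point is the intersection of any two lines through it, we obtain the stated
bijections. The remaining identities follow by conjugating and taking
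centralizers.

\step{3. The action on $X'$.}
The infinite abelian group $\varphi(\Gamma^B\cap\Gamma_X)$ acts on $X'$
through $\Aut(X'/k')$, which has order $1$ or $3$. In the split model, the
kernel of this action is an infinite group of diagonal matrices in $\SL_3$.
An element which permutes the diagonal entries cyclically commutes with
only three such matrices. So the action is trivial.
\end{proof}

\section{Variations of the incidence geometry}

We now bring in the additive group of $J$. It acts on a family of
configurations of points of $J'$, and we differentiate this family.

For $0\ne x\in J_0$, put $F(x)=k[x]'$. If $x,y\in J_0$ generate a line $B$,
then $F(x)$, $F(y)$, $F(x-y)$ are distinct points of $B'$. Any two of them
generate $B'$.

\begin{definition}\label{def:variation}
A \emph{variation} is a family of $k'$-linear derivations
\[
 \delta_x:F(x)\longrightarrow J'/F(x)\qquad(0\ne x\in J_0)
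\]
with the following property. Whenever $x,y\in J_0$ generate a line $B$,
some derivation $D:B'\to J'/B'$ satisfies
\[
 D|_{F(x)}\equiv\delta_x,\qquad D|_{F(y)}\equiv\delta_y\pmod{B'},
 \qquad D|_{F(x-y)}=0.
\]
\end{definition}

The group $\Gamma$ acts on variations by
$(g\delta)_{gx}=\varphi(g)\delta_x\varphi(g)^{-1}$.

\begin{proposition}\label{prop:variation}
There is a nonzero variation.
\end{proposition}

\begin{proof}
\step{1. Choose a tangent vector.}
Let $b_0=0$, and let $b_1,\dots,b_{26}$ be a basis of $J_0$. Put
$S=J_0\setminus\{-b_0,\dots,-b_{26}\}$ and
\[
 \iota(z)=\bigl(F(z+b_0),\dots,F(z+b_{26})\bigr)\qquad(z\in S).
\]
Let $\mathcal Y$ be the closure of $\iota(S)$ in the product of $27$ copies
of the Grassmannian of three-dimensional subspaces of $J'$. The set
$\iota(S)$ is infinite, so some $y_0=\iota(z_0)$ is not isolated in
$\mathcal Y$. Choose a nonzero $k'$-rational tangent vector $\tau$ to
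$\mathcal Y$ at $y_0$.

\step{2. Joins and intersections.}
By a \emph{bundle} we mean a subbundle of the trivial bundle with fibre
$J'$, defined on a neighbourhood of $y_0$ in $\mathcal Y$ and closed under
multiplication. Since $\mathcal Y$ is reduced and $\iota(S)$ is dense, a
regular function which vanishes at the points of $\iota(S)$ in its domain
is zero. In particular, the coordinates of $\mathcal Y$ give bundles
$\pi_0,\dots,\pi_{26}$.

Suppose that two bundles of rank three have points of $J'$ as their fibres
on $\iota(S)$, and that their fibres at $y_0$ are distinct. The monomials
in local bases of the two bundles have rank at most nine on $\iota(S)$, so
all their minors of order ten vanish. They have rank nine at $y_0$. Hence
they span a bundle of rank nine near $y_0$, which we call the \emph{join}.
Similarly, suppose that two bundles of rank nine intersect in dimension at
least three on $\iota(S)$, and in dimension three at $y_0$. Then their
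intersection is a bundle of rank three near $y_0$.

\step{3. Extend all translates.}
Let $b\in J_0$, $b\ne-z_0$. We construct a bundle $\gamma_b$ whose fibre at
$\iota(z)$ is $F(z+b)$ whenever $\iota(z)$ lies in its domain.

The elements $z_0+b_i$ span $J_0$. So there are $i,j$ such that $z_0+b$
generates two distinct lines with $z_0+b_i$ and with $z_0+b_j$. For
$l=i,j$, the corresponding line is also generated by $z_0+b_l$ and $b-b_l$.
Thus we can form the join $\beta_l$ of $\pi_l$ and the constant bundle
$F(b-b_l)$. Let $\iota(z)$ lie in the domain of both joins. Then $z+b_l$
and $b-b_l$ generate a line. Their sum $z+b$ is therefore nonzero, and
$F(z+b)$ lies in the fibre of $\beta_l$. At $y_0$ the two fibres are
distinct lines. So $\gamma_b=\beta_i\cap\beta_j$ has the required property
near $y_0$. By density, $\gamma_{b_i}=\pi_i$ near $y_0$ for all $i$.

\step{4. Differentiate.}
The derivative along $\tau$ of a bundle with fibre $C$ at $y_0$ is a linear
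map $C\to J'/C$. It is a derivation, because the bundle is closed under
multiplication. Let $\delta_x$ be the derivative of $\gamma_{x-z_0}$. If
$x,y$ generate a line $B$, the join of $\gamma_{x-z_0}$ and
$\gamma_{y-z_0}$ has fibre $B'$ at $y_0$. It contains the constant bundle
$F(x-y)$, since it does so on $\iota(S)$. Its derivative is the derivation
required by Definition~\ref{def:variation}. Finally, the maps
$\delta_{z_0+b_i}$ are the components of $\tau$, so $\delta\ne0$.
\end{proof}

Call a variation $\delta$ \emph{tangent to $B$ at $x$}, where
$0\ne x\in B_0$, if $\delta_x\equiv0\pmod{B'}$.

\begin{lemma}[Transverse variations]\label{lem:transverse}
For every line $B$ there is a variation which is not tangent to $B$ at any
$x$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is tangent to $B$ at $x$, and let
$y\in B_0\setminus k[x]$. The derivation $D$ of
Definition~\ref{def:variation} vanishes on $F(x)$ and $F(x-y)$, so $D=0$.
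Thus $\delta$ is tangent at $y$ and, by repetition, at every nonzero
element of $B_0$. We may therefore speak of tangency to $B$. If $\delta$ is
tangent to two lines containing $x$, then $\delta_x=0$, and $\delta$ is
tangent to every line containing $x$.

Assume that all variations are tangent to $B$. Then they are all tangent to
every $gB$, $g\in\Gamma$. For $0\ne x\in B_0$, some $g\in\Gamma_{k[x]}$
moves $B$, so $\delta_x=0$ for all $\delta$. Now let $x,y\in B_0$ generate
$B$, and let $z\in J_0\setminus B$. The pairs $x,z$ and $y,z$ generate two
distinct lines, and every $\delta$ is tangent to both. Hence $\delta_z=0$.
So all variations vanish, contrary to Proposition~\ref{prop:variation}.
\end{proof}

\section{Linearization on a line}

We prove that the bijection of points on each line comes from a ring
isomorphism. Fix a line $B$ and an algebraic closure $L$ of $k'$. A
subscript $L$ denotes extension of scalars from $k'$. Unless stated
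otherwise, $x$ and $y$ are nonzero elements of $B_0$.

\subsection{A three-dimensional space of solutions}

Write $B'_L=\End(V)^+$ with $\dim V=3$, so that $\varphi(\Gamma^B)$ is a
dense subgroup of $\SL(V)$. By \eqref{eq:tits}, an element $b\in B'_L$ acts
on $J'_L/B'_L$ by
\[
 (w_1,w_2)\longmapsto\tfrac12\bigl((\tr b-b)w_1,\ w_2(\tr b-b)\bigr).
\]
This module is a sum of three copies of $\Lambda^2V^*$ and three copies of
$\Lambda^2V$. A variation from Lemma~\ref{lem:transverse} has nonzero
projection to one of the six summands. Replacing $V$ by $V^*$ if necessary,
we may assume that this summand is
\[
 R=\Lambda^2V,\qquad b\cdot s=\tfrac12(bs+sb^{\mathsf T}),
\]
where $s$ is a skew matrix.

Put $\mathcal E=\Der(B'_L,R)$ and $\mathcal E_x=\Der(F(x)_L,R)$. A
symmetric matrix $q$ defines a derivation $b\mapsto bq-qb^{\mathsf T}$.
This gives an $\SL(V)$-equivariant injection $S^2V\to\mathcal E$.
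Evaluation at a generator embeds $\mathcal E_x$ in $R$. If $x,y$ generate
$B$, restriction embeds $\mathcal E$ in $\mathcal E_x\oplus\mathcal E_y$.
Comparing dimensions, we see that all these maps are bijective. Writing
$\mathcal N_x$ for the kernel of $\mathcal E\to\mathcal E_x$, we have
\begin{equation}\label{eq:complement}
 \mathcal E\cong S^2V,\qquad \mathcal E_x\cong R,\qquad
 \mathcal E=\mathcal N_x\oplus\mathcal N_y.
\end{equation}
In a basis where $F(x)_L$ is diagonal, $\mathcal N_x$ corresponds to the
diagonal matrices $q$. It follows that the common kernel of the derivations
in $\mathcal N_x$ is $F(x)_L$.

Let $\mathcal D$ be the $L$-space of families $d=(d_x)$, with
$d_x\in\mathcal E_x$, having the following property: whenever $x,y$
generate $B$, some $D\in\mathcal N_{x-y}$ restricts to $d_x$ and to $d_y$.
By our choice of $R$, we have $\mathcal D\ne0$. As in the proof of
Lemma~\ref{lem:transverse}, each evaluation $\mathcal D\to\mathcal E_x$ is
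injective. The group $\Gamma^B$ acts on $\mathcal D$ by
$(gd)_{gx}=\varphi(g)d_x\varphi(g)^{-1}$. It acts on $R$ and $\mathcal E$
through $\varphi$.

\begin{lemma}\label{lem:D}
The $\Gamma^B$-modules $\mathcal D$ and $R$ are isomorphic. In particular,
every evaluation $\mathcal D\to\mathcal E_x$ is bijective.
\end{lemma}

\begin{proof}
Each $g\in\Gamma^B$ fixes some nonzero $x\in B_0$, since the centralizer of
a $3\times3$ matrix has dimension at least three. By
Proposition~\ref{prop:incidence}, $\varphi(g)$ fixes $F(x)$ pointwise.
Therefore the injection $\mathcal D\to\mathcal E_x\cong R$ commutes with
this element $g$.

Suppose that $\mathcal D$ has a submodule of dimension one or two. Every
$g$ in the commutator subgroup of $\Gamma^B$ has determinant $1$ on this
submodule, and also on $R$. Hence $\varphi(g)$ has the eigenvalue $1$ on
$R$. This is impossible, because these elements $\varphi(g)$ are dense in
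$\SL(V)$. Thus $\mathcal D$ is irreducible of dimension three, and it has
the same character as the irreducible module $R$.
\end{proof}

\subsection{The semilinear map}

Call a map $f:B_0\to(B'_0)_L$ \emph{compatible} if it is additive and
$f(x)\in F(x)_L$ for all $x\ne0$. Compatible maps form an $L$-vector space.

\begin{proposition}\label{prop:compatible}
This space has dimension one. There is a field embedding $\sigma:k\to L$
such that every nonzero compatible map $f$ is $\sigma$-semilinear, induces
an isomorphism $B_0\otimes_{k,\sigma}L\to(B'_0)_L$, and satisfies
\[
 f(gx)=\varphi(g)f(x)\qquad(g\in\Gamma^B).
\]
\end{proposition}

\begin{proof}
Identify $\mathcal D$ with $R$ by Lemma~\ref{lem:D}. For $D\in\mathcal E$,
let $p(x)D$ be the unique $d\in\mathcal D$ with $d_x=D|_{F(x)}$. Then
$p(x)\in\Hom(\mathcal E,R)$ is surjective with kernel $\mathcal N_x$. Put
$p(0)=0$. The map $p$ is $\Gamma^B$-equivariant.

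\step{1. Additivity.}
Let $x,y$ generate $B$, let $D\in\mathcal N_{x-y}$, and put $d=p(x)D$. The
derivation which the definition of $\mathcal D$ supplies for $d,x,y$ agrees
with $D$ on $F(x)$ and $F(x-y)$. So it equals $D$, and $p(y)D=d$. Thus
\[
 p(x)=p(y)\quad\text{on }\mathcal N_{x-y}.
\]
Apply this to the pairs $x+y,x$ and $x+y,y$. We find that
$p(x+y)-p(x)-p(y)$ vanishes on $\mathcal N_y$ and on $\mathcal N_x$. It is
zero by \eqref{eq:complement}. If instead $x,y$ lie in one point $X$,
choose $z\in B_0\setminus X$. Then
\[
 p(x+y)+p(z)=p(x+y+z)=p(x)+p(y+z)=p(x)+p(y)+p(z).
\]
So $p$ is additive.

\step{2. Scalars.}
For $\lambda\in k^\times$, the formula $(s_\lambda d)_x=d_{\lambda x}$
defines an automorphism of $\mathcal D$ commuting with $\Gamma^B$. By
Schur's lemma it is a scalar, which we denote by $\sigma(\lambda)^{-1}$.
Then $p(\lambda x)=\sigma(\lambda)p(x)$. With $\sigma(0)=0$, this identity
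and Step~1 show that $\sigma$ is a field embedding.

\step{3. Existence.}
The map $p$ extends to a nonzero $\Gamma^B$-homomorphism
\[
 B_0\otimes_{k,\sigma}L\longrightarrow\Hom(\mathcal E,R)
 \cong S^2V^*\otimes V^*\cong S^3V^*\oplus\slie(V).
\]
The characteristic is not $2$ or $3$. Hence, by density, the source is
irreducible of dimension $8$, and the summands on the right are irreducible
of dimensions $10$ and $8$. The second summand is the image of the
equivariant injection
\[
 j:(B'_0)_L\longrightarrow\Hom(\mathcal E,R),\qquad j(b)D=D(b).
\]
So $p=j\circ f$ for an equivariant $\sigma$-semilinear map $f$ which
induces the stated isomorphism. Since $\mathcal N_x$ kills $f(x)$, we have
$f(x)\in F(x)_L$.

\step{4. Uniqueness.}
Let $f_1$ be compatible. The map $j(f_1(x))$ vanishes on $\mathcal N_x$, so
it equals $A_xp(x)$ for some $A_x\in\End R$. If $x,y$ generate $B$,
restrict the identity
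\[
 A_{x+y}(p(x)+p(y))=A_xp(x)+A_yp(y)
\]
to $\mathcal N_y$ and to $\mathcal N_x$. This gives $A_x=A_{x+y}=A_y$.
Hence $A_x=A$ is independent of $x$, and composition with $A$ preserves the
image of $j$.

The endomorphisms of $R$ with this property form an $\SL(V)$-stable unital
subalgebra, which must be $L$ or $\End R$. The dimension of an
$\End R$-module is divisible by three, whereas the image of $j$ has
dimension eight. So $A$ is a scalar, and $f_1$ is a multiple of $f$.
\end{proof}

\subsection{Descent and correction of the product}

\begin{proposition}\label{prop:line}
There is a unique ring isomorphism $f_B:B\to B'$ which maps every point
$X\subset B$ onto $X'$. Moreover,
\begin{equation}\label{eq:equivariance}
 f_{gB}(gx)=\varphi(g)f_B(x)\qquad(g\in\Gamma,\ x\in B).
\end{equation}
\end{proposition}

\begin{proof}
\step{1. Descend to $k'$.}
Let $f\ne0$ be compatible. For a suitable $k'$-linear form $\ell:L\to k'$,
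the compatible map $(1\otimes\ell)f$ is nonzero. We may therefore assume
that $f(B_0)\subseteq B'_0$. Proposition~\ref{prop:compatible} applies to
this $f$, and so $\sigma(k)\subseteq k'$.

The isomorphism $\varphi^{-1}$ gives an injective map $f':B'_0\to B_0$ in
the same way. The composites $f'f$ and $ff'$ are compatible maps for the
identity automorphisms of $\Gamma$ and $\Gamma'$. By
Proposition~\ref{prop:compatible}, they are nonzero scalars. Hence $f$ is
bijective. As it maps a basis to a basis, $\sigma(k)=k'$.

\step{2. Correct the product.}
On trace-zero elements put $x*y=xy-\frac13T(x,y)$. The transported square
\[
 Q(u)=f(f^{-1}u*f^{-1}u)
\]
is a nonzero quadratic map on $B'_0$. It commutes with
$\varphi(\Gamma^B)$, and hence with $\SL(V)$. Such a map is determined by
its restriction to diagonal matrices. This restriction has diagonal values
and commutes with permutations. Its first entry is symmetric in $u_2,u_3$,
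so it is a combination of $u_1^2$ and $\sum u_i^2$. The trace-zero
condition leaves one parameter, and thus $Q(u)=\mu\,u*u$ with
$\mu\in k'^\times$. Replacing $f$ by $\mu f$, we obtain
\[
 f(x*y)=f(x)*f(y).
\]
The cubic identity gives $(x*x)*x=\frac16T(x,x)x$. Therefore
$T(fx,fy)=\sigma(T(x,y))$, and $f_B(\lambda+x)=\sigma(\lambda)+f(x)$ is a
ring isomorphism with the required property.

Any other such isomorphism is semilinear and restricts to a compatible map
on $B_0$. This restriction is a multiple of $f$, and preservation of $*$
forces the multiple to be $1$. Uniqueness implies \eqref{eq:equivariance}.
\end{proof}

\section{Gluing and completion}

We show that the maps $f_B$ agree where they overlap, which proves
Theorem~A for division algebras. We then treat reduced algebras and pass to
type $E_6$.

\subsection{Division algebras}\label{subsec:glue}

\begin{lemma}\label{lem:glue}
For $0\ne x\in J_0$, the element $f_B(x)$ does not depend on the line
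$B\ni x$.
\end{lemma}

\begin{proof}
Put $X=k[x]$ and $y=x*x$, a nonzero element of $X_0$. By
Lemma~\ref{lem:transverse}, we can fix a variation with $\delta_x\ne0$. We
show that $\delta_x$ and $\delta_y$ determine $u=f_B(x)$.

Let $z\in B_0\setminus X$. The derivation of
Definition~\ref{def:variation} for the pair $x,z$ kills $f_B(x)-f_B(z)$,
and likewise for $y,z$. Hence
\[
 \delta_x(f_B(x))\equiv\delta_z(f_B(z))\equiv\delta_y(f_B(y))\pmod{B'}.
\]
The elements $g\in\Gamma_X$ for which $\varphi(g)$ fixes $X'$ pointwise
form a subgroup of finite index. It is dense in $G_X$, so it contains an
element $g$ with $gB\ne B$. By \eqref{eq:equivariance}, $f_{gB}=f_B$ on
$X$. The two outer terms above are therefore also congruent modulo $(gB)'$.
Since $B'\cap(gB)'=X'$, we get
\begin{equation}\label{eq:glue}
 \delta_x(u)=\delta_y(u^2)\quad\text{in }J'/X'.
\end{equation}

Let $e_1,e_2,e_3$ be the primitive idempotents of $X'_L$, and identify
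$J'_L/X'_L$ with the sum of the Peirce spaces $J'_{ij}$, $i<j$. Applying a
derivation to $e_i^2=e_i$ and $\sum e_i=1$ shows that it has the form
\[
 \sum_it_ie_i\longmapsto\sum_{i<j}(t_i-t_j)v_{ij},\qquad v_{ij}\in J'_{ij}.
\]
Let $v^x_{ij}$ and $v^y_{ij}$ be the vectors belonging to $\delta_x$ and
$\delta_y$. The coordinates $u_i$ of $u$ are distinct and have sum zero. So
\eqref{eq:glue} gives
\[
 v^x_{ij}=(u_i+u_j)v^y_{ij}=-u_lv^y_{ij}
 \qquad(\{i,j,l\}=\{1,2,3\}).
\]
Choose $i,j$ with $v^x_{ij}\ne0$. This equation determines $u_l$. The $l$th
coordinate is a field embedding $X'\to L$, so it determines $u$.
\end{proof}

\begin{proof}[Proof of Theorem~A for division algebras]
The identity $f_B(\lambda x)=f_B(\lambda)f_B(x)$, for $\lambda\in k$, and
Lemma~\ref{lem:glue} show that two lines through one point give the same
map on $k$. Any two points lie on a line, so all lines give the same map on
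$k$. Thus the $f_B$ are restrictions of a single map $f:J\to J'$. Any two
elements of $J$ lie on a line, so $f$ is an injective ring homomorphism. It
is surjective because the lines $B'$ cover $J'$. By
\eqref{eq:equivariance}, $\varphi(g)=fgf^{-1}$.

Any ring isomorphism inducing $\varphi$ maps the fixed algebra $B$ of
$\Gamma_B$ onto $B'$, and hence maps each point $X$ onto $X'$. By
Proposition~\ref{prop:line}, it equals $f$.
\end{proof}

\subsection{Reduced algebras}

The automorphism group of a reduced algebra is split by a quadratic
extension, so this case belongs to the settings of \cite{BT73} and
\cite{Weisfeiler}. For completeness we include the classical argument by
involutions.

Over $\bar k$, the group $G$ has two classes of involutions
\cite{SpringerInv}. Their centralizers have types $B_4$ and
$C_3\times A_1$, and their fixed algebras have dimensions $11$ and $15$.
The rational involutions of the first class are the Peirce reflections
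$\iota_e$, and they correspond bijectively to the primitive idempotents
$e\in J$. Thus $\Gamma$ contains an involution exactly when $J$ is reduced.

\begin{proof}[Completion of the proof of Theorem~A]
By the preceding remark, we may assume that both algebras are reduced. If
$G$ or $G'$ is isotropic, then $f$ exists by the theorem of Borel and Tits
quoted in the introduction.

Suppose that both groups are anisotropic. Then $J$ and $J'$ have no nonzero
nilpotent elements, and their coordinate octonion algebras are division
algebras. The centralizer in $\Gamma$ of an involution of the second class
has two commuting infinite normal subgroups. For the first class this is
impossible, since every infinite normal subgroup is dense in the group of
type $B_4$. Hence $\varphi(\iota_e)=\iota_{e'}$ for a bijection
$e\mapsto e'$ of primitive idempotents. Two distinct reflections commute
exactly when their idempotents are orthogonal, so this bijection preserves
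orthogonality in both directions.

In the absence of nilpotent elements, the primitive idempotents index both
the points and the lines of the octonion projective plane of $J$, and
incidence is orthogonality. So $e\mapsto e'$ is an isomorphism of
projective planes. Every such isomorphism is induced by a semilinear
similarity of the norm forms \cite{SpringerPlane},
\cite[Chapter~IX]{Jacobson}. Let $f$ be this similarity, so that
$f(e)\in k'e'$.

The element $f(1)$ lies in the span of every orthogonal triple of primitive
idempotents of $J'$. The intersection of these spans is $\Gamma'$-invariant
and has dimension at most three, so it is $k'$. After rescaling we have
$f(1)=1$, and $f$ is a ring isomorphism with $f(e)=e'$. Then
$f(ge)=\varphi(g)f(e)$ for all $e$. The primitive idempotents span $J$, so
$\varphi(g)=fgf^{-1}$.

For uniqueness, let $J$ be any reduced algebra, and let $f$ be a ring
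automorphism commuting with $\Gamma$. It commutes with every $\iota_e$, so
it fixes every primitive idempotent. Fix an orthogonal triple
$e_1,e_2,e_3$. If $u\in J_{ij}$ and $u^2=q(e_i+e_j)$ with $q\ne-1$, then
$(1+q)^{-1}(e_i+u+qe_j)$ is a primitive idempotent. Comparing Peirce
components gives $f(u)=u$. Such elements $u$ generate $J_{ij}$ additively.
So $f$ is linear and equals the identity.
\end{proof}

\subsection{The groups of type $E_6$}

We first recognize the involution $\theta$, and then apply Theorem~A to its
fixed group. Both steps use the following form of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
Let $E_1,E_2$ be adjoint groups of type $E_6$ over $k'$. Let
$H\ne E_1\times E_2$ be a smooth closed subgroup of $E_1\times E_2$ which
projects onto both factors. Then one projection is an isomorphism, and the
other is an isomorphism or has zero differential.
\end{lemma}

\begin{proof}
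The groups $E_i(L)$ are simple, so $H(L)$ is the graph of an isomorphism.
Thus $H$ is connected and simple, and both projections are bijective
isogenies. In type $E_6$, an isogeny is a central isogeny composed, in
positive characteristic, with a power of Frobenius \cite[\S3]{BT73}. Since
the characteristic is not $3$, a bijective central isogeny is an
isomorphism. So each kernel is trivial or is a Frobenius kernel of $H$. In
the second case the differential vanishes. The two differentials cannot
both vanish, since $H$ is embedded in the product.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\varphi:E(k)\to E'(k')$ be an isomorphism. The involution $\theta$ is
defined on $E$ and has fixed group $G$. Over $k_3$ we have $E\cong E(J)$,
so all elements of $E(k)$ are semisimple.

\step{1. The transported involution is algebraic.}
For $g\in E(k)$, put $s=g\theta(g)^{-1}$. The centralizer of $s$ is smooth
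and $\theta$-stable, and its group of $\theta$-fixed points is
$G\cap gGg^{-1}$. Hence
\[
 H_g=(G\cap gGg^{-1})^\circ
\]
is smooth. It is reductive by Lemma~\ref{lem:subgroups}, and
\[
 \dim H_g\geq52+52-78=26.
\]
So $H_g(k)$ is not virtually abelian. As $\varphi(s)$ centralizes
$\varphi(H_g(k))$, it is not regular semisimple.

Put $\theta'=\varphi\theta\varphi^{-1}$. We have shown that the graph of
$\theta'$ lies in the proper closed set
\begin{equation}\label{eq:singular}
 \{(g_1,g_2)\in E'\times E'\mid
 g_1g_2^{-1}\text{ is not regular semisimple}\}.
\end{equation}
The closure of this graph is stable under interchange of the factors. By
Lemma~\ref{lem:goursat}, both of its projections are isomorphisms. Thus
$\theta'$ is induced by a $k'$-automorphism of $E'$ of order two.

\step{2. Identify its fixed group.}
The fixed group $\varphi(\Gamma)$ of $\theta'$ in $E'(k')$ contains no
involution. If $\theta'$ were geometrically inner, it would be conjugation
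by an involution of $E'(k')$, because $E'$ is adjoint. That involution
would be fixed by $\theta'$. So $\theta'$ is outer.

Over $L$ there are two classes of outer involutions, with fixed groups of
types $F_4$ and $C_4$. Those of the second class invert a maximal torus
\cite{SpringerInv}, so their graphs do not lie in \eqref{eq:singular}.
Hence the fixed group $G''$ of $\theta'$ is a group of type $F_4$, and
$\varphi(\Gamma)=G''(k')$. By Theorem~A, we may identify $k$ with $k'$ in
such a way that $\varphi|_\Gamma$ is induced by a $k$-isomorphism
$\psi:G\to G''$.

\step{3. Extend from $G$ to $E$.}
Over $\bar k$, identify both $(E,\theta)$ and $(E',\theta')$ with
$(E(J),\theta)$. Since all automorphisms of $G_{\bar k}$ are inner, we can
arrange that $\psi$ becomes the identity. For $g\in E(k)$, the group
$H_g(k)=\varphi(H_g(k))$ lies in $\varphi(g)G\varphi(g)^{-1}$. By density,
so does $H_g$. Thus the graph of $\varphi$ lies in the closed set of pairs
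$(g_1,g_2)$ satisfying
\[
 \dim\bigl(\g\cap\Ad(g_1)\g\cap\Ad(g_2)\g\bigr)\geq26.
\]
This set is proper. Indeed, let $x,y\in J$ generate a line $B$, and choose
norm similarities over $\bar k$ with $g_1(1)=x$ and $g_2(1)=y$. The
intersection then consists of derivations killing $B$, so its dimension is
at most eight.

Lemma~\ref{lem:goursat} therefore applies to the closure of the graph of
$\varphi$. This closure contains the graph of $\psi$, so neither projection
has zero differential. It is the graph of a $k$-isomorphism $E\to E'$, and
$\varphi$ is standard.
\end{proof}

\end{document}
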